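\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\vi}{\vskip 0.1in \noindent}

\begin{document}
\title[A direct proof of the uniform hyperfiniteness theorem]{A direct proof of Elek's uniform hyperfiniteness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elek proved a uniform counterpart of the Connes--Feldman--Weiss theorem: for measured graphs of bounded type, uniform amenability is equivalent to uniform hyperfiniteness. We give a short, elementary proof. In the harder direction, we build a two-dimensional array of sets by taking separators and neighbourhoods, and write down the Reiter functions as a single explicit series over this array. No intermediate notion of hyperfiniteness, no duality and no compactness argument is needed.
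\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent
We begin with the setting of \cite{Elek}. A \textbf{Borel graph} on a standard Borel space $X$ is a symmetric, irreflexive Borel set $\cG\subset X\times X$. All our graphs have degrees at most some integer $d\geq 1$. We write $x\sim y$ for adjacency, $B_R(x)$ for the closed ball of radius $R$ in the path metric, and $\cG_A$ for the graph induced on $A\subset X$. The set $N(A)$ consists of the points of $A$ and their neighbours. A set is \textbf{invariant} if it is a union of components of $\cG$.
\vi
By \cite{KST}, $\cG$ is the Schreier graph of a Borel action of a group with a finite symmetric generating set $\Sigma$. If $\mu$ is a Borel probability measure whose null sets are preserved by the action, then $(\cG,X,\mu)$ is a \textbf{measured graph}.

\begin{definition}
A measured graph has \textbf{bounded type} if each group element has a bounded Radon--Nikodym derivative. Equivalently, there is a constant $M$ with $\mu(\sigma A)\leq M\mu(A)$ for all $\sigma\in\Sigma$ and all Borel sets $A$.
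\end{definition}
\noindent
Since $N(A)=A\cup\bigcup_{\sigma\in\Sigma}\sigma A$, bounded type gives, with $D=1+M|\Sigma|$,
\begin{equation}\label{growth}
\mu(N(A))\leq D\mu(A)\qquad\text{for every Borel set } A\subset X.
\end{equation}
We use bounded type only through this inequality.
\vi
Connes, Feldman and Weiss \cite{CFW} showed that a measured equivalence relation is amenable exactly when it is hyperfinite. Elek \cite{Elek} introduced the following uniform versions of the two properties. Call a Borel set $T\subset A$ a \textbf{$K$-separator} of $A$ if no component of $\cG_{A\setminus T}$ has more than $K$ vertices.

\begin{definition}
A measured graph is $(\eps,K)$-uniformly hyperfinite if every Borel set $A$ of positive measure has a $K$-separator $T$ with $\mu(T)<\eps\mu(A)$. It is \textbf{$\mu$-uniformly hyperfinite} if every $\eps>0$ admits such a $K\geq1$.
\end{definition}

\begin{definition}\label{defamen}
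A measured graph is $(\eps,R)$-uniformly amenable if there are an invariant conull Borel set $Y$ and a Borel map $p:Y\to\Prob(Y)$ such that every $x\in Y$ satisfies
\begin{itemize}
\item $\Supp(p(x))\subset B_R(x)$,
\item $\sum_{y:\,y\sim x}\|p(x)-p(y)\|_1\leq\eps$.
\end{itemize}
It is \textbf{$\mu$-uniformly amenable} if every $\eps>0$ admits such an $R\geq 1$.
\end{definition}
\noindent
We call $p$ a Reiter function. It is Borel when $(x,z)\mapsto p(x)(z)$ is Borel. Here is the theorem that we reprove.

\begin{theorem}[Elek {\cite[Theorem 2]{Elek}}]\label{main}
For measured graphs of bounded type, $\mu$-uniform amenability and $\mu$-uniform hyperfiniteness are equivalent.
\end{theorem}
\noindent
As in \cite{Elek}, the implication from amenability to hyperfiniteness is proved without assuming bounded type. Section \ref{motivation} discusses earlier work and the idea of our construction. Sections \ref{easy} and \ref{hard} contain the whole proof, one implication each. Section \ref{other} recovers two further characterizations from \cite{Elek}.
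\vi
We rely on two standard facts. A Borel graph of bounded degree has a proper Borel colouring with finitely many colours \cite[Proposition 4.6]{KST}. By the Lusin--Novikov theorem, quantifying or summing over the points of a ball preserves Borel measurability, so all the sets and maps below are Borel.

\section{Earlier work and motivation}\label{motivation}
\noindent
The harder half of Theorem \ref{main} is that uniform hyperfiniteness implies uniform amenability. The hypothesis gives errors that are small on average, and the conclusion asks for an error that is small at almost every point.
\vi
The only earlier proof that we know is in \cite[Sections 5--9]{Elek}. It first obtains separators for arbitrary weight functions, by adapting a layering argument of Romero, Wrochna and \v{Z}ivn\'y \cite{RWZ}. The Hahn--Banach theorem then supplies good convex combinations of separators. These are converted into fractional partitions in the sense of Lov\'asz \cite{Lovasz}, and the Reiter function is read off from a weak limit of the fractional partitions. The analogous theorem for countable graphs and Property A \cite{ElekULA} also rests on layering and duality.
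\vi
We replace this chain by one recursion. A separator $T$ of a set $A$ cuts $A$ into small pieces, and assigning to each point of $A$ the uniform measure on its piece is a first attempt at a Reiter function. The attempt fails in two places, and each failure is repaired by making the same attempt on another set.
\begin{itemize}
\item It fails on $T$. So we repeat it on a set containing $T$, with a much larger coefficient, which outweighs the error.
\item It stops abruptly at the boundary of $A$. So we repeat it on a set containing $N(A)$, with a slightly smaller coefficient, which makes the contributions fade out slowly.
\end{itemize}
All the sets that arise from $i$ repairs of the first kind and $j$ repairs of the second kind are merged into one set $A_{i,j}$. It remains to check that the coefficients have a finite sum at almost every point, and this comes down to two geometric series.
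\vi
We have not seen this recursion elsewhere, but two familiar ideas accompany it. Normalizing a sum over a cover is a standard route to Property A; see, for example, Ozawa \cite{Ozawa}. Summing iterates with geometric coefficients to obtain a well-behaved weight is in the spirit of Rubio de Francia's iteration \cite{RdF}.
\vi
The easier half of Theorem \ref{main} is proved in \cite[Sections 3--4]{Elek} by Namioka's trick and a transfinite exhaustion. Elek and Tim\'ar \cite[Lemma 2.2 and Theorem 3]{ET} later found a shorter argument, which rounds the Reiter function to rational values and then permutes the colours of a Borel colouring. Section \ref{easy} is their argument, with the rounding removed by means of correlated sampling \cite{Broder,KT,Holenstein}. We claim no new idea there.

\section{Uniform amenability implies uniform hyperfiniteness}\label{easy}
\noindent
In this section each point $x$ draws a root according to $p(x)$. All points use the same source of randomness, so that neighbours usually draw the same root.

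\begin{proposition}\label{propeasy}
An $(\eps,R)$-uniformly amenable measured graph is $(2\eps,K)$-uniformly hyperfinite, where $K=(d+1)^R$.
\end{proposition}

\begin{proof}
Let $Y$ and $p$ be as in Definition \ref{defamen}. Take a Borel colouring $\varphi:X\to Q$, with $Q$ finite, in which distinct points at distance at most $2R+1$ have distinct colours. Let $\lambda$ be the product of counting measure and Lebesgue measure on $Q\times(0,1)$. For $x\in Y$, consider the open set
$$U_x=\{(\varphi(z),t)\,:\, z\in B_R(x),\ 0<t<p(x)(z)\}\subset Q\times(0,1).$$
The colouring is injective on $B_R(x)$, and on $B_R(x)\cup B_R(y)$ when $y\sim x$. Hence
$$\lambda(U_x)=1,\qquad \lambda(U_x\triangle U_y)=\|p(x)-p(y)\|_1\quad\text{for } y\sim x.$$

Let $\omega=(\omega_1,\omega_2,\dots)$ be a sequence of independent uniform points of $Q\times(0,1)$. It is almost surely dense, and we discard the sequences that are not. Then every $U_x$ contains a term of $\omega$. Let $r_\omega(x)$ be the unique point of $B_R(x)$ whose colour is the $Q$-coordinate of the first such term. The map $(\omega,x)\mapsto r_\omega(x)$ is Borel.

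Let $y\sim x$. The first term of $\omega$ in $U_x\cup U_y$ is uniformly distributed on this union. If it lies in $U_x\cap U_y$, then $r_\omega(x)$ and $r_\omega(y)$ have the same colour, so they are equal. Thus
$$\mathbb P\big(r_\omega(x)\neq r_\omega(y)\big)\leq\frac{\lambda(U_x\triangle U_y)}{\lambda(U_x\cup U_y)}\leq\|p(x)-p(y)\|_1 .$$
Let $T_\omega$ consist of $X\setminus Y$ and all $x\in Y$ that have a neighbour $y$ with $r_\omega(y)\neq r_\omega(x)$. Summing over the neighbours, we get
\begin{equation}\label{random}
\mathbb P(x\in T_\omega)\leq\eps\qquad\text{for every }x\in Y.
\end{equation}
The root is constant on each component of $\cG_{X\setminus T_\omega}$. So each component lies in a ball of radius $R$ and has at most $K$ vertices.

Now let $A$ be a Borel set of positive measure. For every $\omega$, the set $A\cap T_\omega$ is a $K$-separator of $A$. By \eqref{random} and Fubini's theorem its expected measure is at most $\eps\mu(A)$, so its measure is less than $2\eps\mu(A)$ for some $\omega$.
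\end{proof}

\begin{corollary}\label{coreasy}
Every $\mu$-uniformly amenable measured graph is $\mu$-uniformly hyperfinite.
\end{corollary}

\section{Uniform hyperfiniteness implies uniform amenability}\label{hard}
\noindent
Let $(\cG,X,\mu)$ satisfy \eqref{growth}, and fix $0<\eps<1$. Choose first $s\in(0,1)$ and then $\delta>0$ so small that
\begin{equation}\label{constants}
(1-\eps)(2D)^s<1\qquad\text{and}\qquad (2\delta)^s<\eps .
\end{equation}

\begin{proposition}\label{prophard}
If $(\cG,X,\mu)$ is $(\delta,K)$-uniformly hyperfinite, then it is $(6d\eps,K)$-uniformly amenable.
\end{proposition}

\begin{proof}
We define Borel sets $T_{i,j}\subset A_{i,j}$ for integers $i,j\geq0$, by recursion on $i+j$. Sets with a negative index are empty. Put
$$A_{0,0}=X,\qquad A_{i,j}=T_{i-1,j}\cup N(A_{i,j-1})\quad\text{for } i+j>0,$$
and let $T_{i,j}$ be a $K$-separator of $A_{i,j}$ with $\mu(T_{i,j})\leq\delta\mu(A_{i,j})$. If $A_{i,j}$ is null, take $T_{i,j}=A_{i,j}$. Set
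$$w_{i,j}=\eps^{-i}(1-\eps)^j,\qquad m(x)=\sum_{(i,j):\,x\in A_{i,j}}w_{i,j}.$$
The term $(0,0)$ shows that $m\geq1$ everywhere.

\begin{lemma}\label{finite}
The set $Y=\{x: m(x)<\infty\}$ is conull.
\end{lemma}

\begin{proof}
By \eqref{growth}, we have $\mu(A_{i,j})\leq\delta\mu(A_{i-1,j})+D\mu(A_{i,j-1})$ for $i+j>0$. Induction gives $\mu(A_{i,j})\leq(2\delta)^i(2D)^j$. Since $\mu$ is a probability measure, we also have $\mu(A_{i,j})\leq\mu(A_{i,j})^s$. Therefore
$$\int_X m\,d\mu\leq\sum_{i,j\geq0}w_{i,j}\,\mu(A_{i,j})^s
\leq\sum_{i\geq0}\left(\frac{(2\delta)^s}{\eps}\right)^{i}\ \sum_{j\geq0}\big((1-\eps)(2D)^s\big)^j .$$
Both series converge by \eqref{constants}.
\end{proof}

\begin{lemma}\label{shift}
For all adjacent $x,y\in X$,
$$\sum_{(i,j):\,x\in T_{i,j}}w_{i,j}\leq\eps\, m(x)
\qquad\text{and}\qquad
\sum_{(i,j):\,x,y\in A_{i,j}}w_{i,j}\geq(1-\eps)\,m(x).$$
\end{lemma}

\begin{proof}
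If $x\in T_{i,j}$, then $x\in A_{i+1,j}$, and $w_{i,j}=\eps\, w_{i+1,j}$. If $x\in A_{i,j}$, then $x,y\in A_{i,j+1}$, and $w_{i,j+1}=(1-\eps)w_{i,j}$. In each case, sum over $(i,j)$.
\end{proof}

\noindent
The second inequality gives $m(y)\geq(1-\eps)m(x)$ whenever $x\sim y$, so $Y$ is invariant.
\vi
For $x\in A_{i,j}\setminus T_{i,j}$, let $u_{i,j}(x)$ be the uniform probability measure on the component of $x$ in $\cG_{A_{i,j}\setminus T_{i,j}}$. For $x\in T_{i,j}$, let $u_{i,j}(x)$ be the point mass at $x$. Our Reiter function is
$$p(x)=\frac1{m(x)}\sum_{(i,j):\,x\in A_{i,j}}w_{i,j}\,u_{i,j}(x),\qquad x\in Y.$$
It is Borel, and each $p(x)$ is a probability measure supported in $B_K(x)\subset Y$.
\vi
Let $x,y\in Y$ be adjacent. By symmetry, assume that $m(y)\leq m(x)$. Let $J$ be the set of pairs $(i,j)$ such that both $x$ and $y$ lie in $A_{i,j}\setminus T_{i,j}$. By Lemma \ref{shift},
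$$\sum_{(i,j)\in J}w_{i,j}\geq(1-\eps)m(x)-\eps\, m(x)-\eps\, m(y)\geq(1-3\eps)\,m(x).$$
For $(i,j)\in J$, the adjacent points $x$ and $y$ lie in the same component, so $u_{i,j}(x)=u_{i,j}(y)$. Since $m(y)\leq m(x)$, both $p(x)$ and $p(y)$ dominate the measure
$$q=\frac1{m(x)}\sum_{(i,j)\in J}w_{i,j}\,u_{i,j}(x),$$
whose total mass is at least $1-3\eps$. Hence
$$\|p(x)-p(y)\|_1\leq\|p(x)-q\|_1+\|p(y)-q\|_1=2(1-\|q\|_1)\leq6\eps .$$
Each point has at most $d$ neighbours, and the proposition is proved.
\end{proof}

\begin{corollary}\label{corhard}
Every $\mu$-uniformly hyperfinite measured graph of bounded type is $\mu$-uniformly amenable.
\end{corollary}
\noindent
Corollaries \ref{coreasy} and \ref{corhard} together prove Theorem \ref{main}. \qed

\section{Weighted and fractional hyperfiniteness}\label{other}
\noindent
Two of the intermediate notions of \cite{Elek} are of independent interest. We did not need them, but they now follow quickly. For $F\subset X$, let $\partial F$ be the set of points of $F$ that have a neighbour outside $F$.

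\begin{corollary}[Elek \cite{Elek}]
For a measured graph of bounded type, each of the following is equivalent to $\mu$-uniform hyperfiniteness.
\begin{enumerate}
\item \textup{(Weighted hyperfiniteness.)} For every $\eps>0$ there is a $K$ such that, for each integrable $W:X\to[0,\infty)$, some $K$-separator $T$ of $X$ satisfies $\int_TW\,d\mu\leq\eps\int_XW\,d\mu$.
\item \textup{(Strong fractional hyperfiniteness.)} For every $\eps>0$ there are a $K$ and a Borel function $\Phi\geq0$ on the nonempty connected sets of size at most $K$ such that, for almost every $x$,
$$\sum_{F:\,x\in F}\Phi(F)=1\qquad\text{and}\qquad\sum_{F:\,x\in\partial F}\Phi(F)\leq\eps .$$
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that the graph is $\mu$-uniformly hyperfinite. By Theorem \ref{main}, the random objects $r_\omega$ and $T_\omega$ of Section \ref{easy} exist for every $\eps>0$. Then (1) follows from \eqref{random} and Fubini's theorem. For (2), let $\Phi(F)$ be the probability that $F$ is a component of the graph induced on some fibre of $r_\omega$. For each $\omega$, a point $x\in Y$ lies in exactly one such component $F$. This component has at most $K$ vertices, and $x\in\partial F$ exactly when $x\in T_\omega$. So (2) also follows from \eqref{random}.

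Conversely, (1) applied to indicator functions gives $\mu$-uniform hyperfiniteness. If (2) holds, we argue as in \cite[Section 9]{Elek}. The action preserves null sets, so the two conditions hold on an invariant conull Borel set. On this set put $p(x)=\sum_{F\ni x}\Phi(F)\mathbf 1_F/|F|$. If $F$ contains exactly one of two adjacent points $x,y$, then that point is in $\partial F$. Hence $\|p(x)-p(y)\|_1\leq2\eps$. So the graph is $\mu$-uniformly amenable, and Corollary \ref{coreasy} applies.
\end{proof}

\end{document}
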